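# Degree growth of matrix inversion on symmetric matrices over all finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be matrix inversion composed with entrywise inversion. Bedford and Kim described its dynamical degree on symmetric circulant matrices. We replace the cyclic group by an arbitrary finite abelian group $G$ and give one explicit formula for the degrees of all iterates of $K$. We deduce that the algebraic entropy vanishes exactly when $|G|\le 5$. For cyclic groups the formula also corrects the arXiv version of the Bedford–Kim theorem.

## 1. Introduction

For a square matrix $x$, let $Ix$ be its inverse and $Jx$ its entrywise reciprocal, and put $K=I\circ J$. Let $G$ be a finite abelian group of order $q$. Let $V$ be the space of even functions $x:G\to\mathbb C$, identified with the symmetric matrices $(x(g-h))_{g,h\in G}$. Both $I$ and $J$ act birationally on $\mathbb P(V)$. Put
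$$d_{2n}=\deg K^n,\quad d_{2n+1}=\deg (J\circ K^n),\quad D(z)=\sum_{n\ge0} d_nz^n,\quad \delta(G)=\lim_{n\to\infty} d_{2n}^{1/n}.$$

### Known results

The dynamical degree of $K$ is the largest modulus of a root of $\lambda^2-(q^2-4q+2)\lambda+1$ on each of three spaces of $q\times q$ matrices: circulant matrices (Bellon–Viallet [BV]), all matrices (Bedford–Truong [BT]), and symmetric matrices (Truong [Tr]).

When symmetry and group invariance are both imposed, the answer depends on the arithmetic of $G$. Anglès d'Auriac, Maillard and Viallet [AMV] found the degrees for $G=\mathbb Z_q$ with $q$ prime. Bedford and Kim [BK] treated all cyclic groups. They expressed $\delta(\mathbb Z_q)$ as the squared spectral radius of a matrix acting on the Picard group of a blowup, with separate constructions for $q$ odd, $q\equiv2 \pmod 4$ and $4\mid q$. I know of no extension of their theorem to general abelian groups.

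### New results

Fix a nondegenerate symmetric bicharacter $\omega:G\times G\to\mathbb C^*$. Let $G[2]=\{g:2g=0\}$ have order $2^r$. For $g\in G$ put
$$A_g=\{h:\omega(2g,h)=-1\},\qquad C_g=g+\langle 2g\rangle,\qquad B_g=C_g+G[2].$$
These sets are stable under negation and depend only on $\pm g$. Split $X=G/\pm$ into three parts:

- $X_2$ consists of the elements of order divisible by 4.
- $X_0$ consists of the other elements with $[G:\langle2g\rangle]\le2$.
- $X_1$ consists of all remaining elements.

Let $\kappa=|X_0|$. It is zero unless $G$ is cyclic and $4\nmid q$.

Let $\mathsf C$ be the 0–1 matrix on $X_1\times X_1$ recording whether $h\in C_g$. Let $\mathsf A,\mathsf B$ be the 0–1 matrices on $X_2\times X_2$ recording whether $h\in A_g$ and whether $h\in B_g$. Define
$$P=\mathbf 1^T(\mathrm{Id}-z^2\mathsf C)^{-1}\mathbf 1,\qquad Q=(1+z)\,\theta\;\mathbf 1^T(\mathrm{Id}+z\theta\mathsf A+z^2\theta'\mathsf B)^{-1}\mathbf 1,$$
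where $Q=0$ if $X_2=\emptyset$, and $\theta,\theta'$ are as follows.

| | $r=1$ | $r=2$ | $r\ge3$ |
|---|---|---|---|
| $\theta$ | $\frac1{1-z^2}$ | $\frac1{(1-z^2)^2}$ | $\frac{1+z^2}{1-z^2}$ |
| $\theta'$ | $\frac1{1-z^2}$ | $\frac1{(1-z^2)^2}+\frac1{2(1-z^2)}$ | $\frac2{1-z^2}-2^{1-r}$ |

Finally, let $S=\kappa z^4/(1-z^4)$ for odd $q$, and $S=\kappa z^2/(2-2z^2)$ for even $q$.

**Theorem 1.** *For every finite abelian group $G$ of order at least 4,*
$$\boxed{\ \frac1{D(z)}=1-z\,\frac{\kappa-1+P+Q+S}{1+z^2P+S}\ }$$
*In particular $\delta(G)=z_0^{-2}$, where $z_0$ is the smallest positive zero of the right side.*

**Corollary 2.** *A finite abelian group $G$ has $\delta(G)=1$ if and only if $|G|\le5$.*

For example, $\delta(G)=\rho^2$, where $\rho$ is the largest real root of the polynomial below.

| $G$ | polynomial |
|---|---|
| $\mathbb Z_p^n$, $p$ an odd prime, $n\ge2$ | $(x^2+x+1)\left(x^2-\frac{p-1}2\right)-\frac{p^n-1}2x^3$ |
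| $\mathbb Z_4\times\mathbb Z_2$ | $x^2-4x+1$ |
| $\mathbb Z_4\times\mathbb Z_4$ | $x^4-4x^3-18x^2-4x+1$ |
| $\mathbb Z_{16}$ | $x^3-7x^2-x+3$ |

### Comparison in the cyclic case

For $q=6,8,9,10,12$, Theorem 1 gives the generating functions inferred experimentally in [AMV]. For $q=30,45$ it gives the values in [BK]. Two points in the arXiv version of [BK] need correction. All numbering refers to that version; I have not checked these points against the journal version.

1. Formula (6.9) omits $\Gamma_\rho$ from the pullback of $\Gamma_{\check\rho}$, although Lemma 6.12 maps the former into the latter. This changes the answer. For $q=60$, Appendix D leads to $d_3=24950$ and $\delta\approx820.84$. Theorem 1 gives $d_3=24944$ and $\delta\approx820.54$.
2. Lemma 4.3 controls an exceptional orbit using a periodic point $\alpha_r$, which must lie on the strict transform of a subspace $\Lambda_r$. Functions in $\Lambda_r$ sum to zero on every coset of $\langle q/r\rangle$. The normal direction of $\alpha_r$ equals 1 on the nonzero cosets, so $\alpha_r$ does not lie on that strict transform.

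The proof below therefore uses no results from [BK], though it borrows several ideas, credited where they occur. Its main new tool is a real positivity argument (§3) showing that exceptional orbits avoid the singularities forever.

## 2. Counting degrees

Products of functions are convolutions. We write $[g]$ for the point mass at $g$, $1_Y$ for the indicator of $Y$, and $e_g=1_{\{g,-g\}}$. Thus $Ix=x^{-1}$. Let
$$Fx(h)=\hat x(h)=\sum_g x(g)\omega(g,h).$$
On $V$ we have $F^2=q$ and $I=F^{-1}JF$. As in [BK], $f=FJ$ satisfies $f^2=K$ projectively, so $d_n=\deg f^n$.

All these maps are defined over $\overline{\mathbb Q}$. A point of a linear space defined over $\overline{\mathbb Q}$ is *generic* if it lies on no proper subvariety defined over $\overline{\mathbb Q}$.

The *order vector* of a vector $x$ of nonzero Laurent series in $t$ is
$$h\mapsto\operatorname{ord}_tx(h)-\min_{h'}\operatorname{ord}_tx(h').$$
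Fix $g\in X$ and a generic $\xi\in V$, and define
$$Jx_0=t^{-1}e_g+\xi,\qquad x_n=f^nx_0. \tag{1}$$
The arc $x_0$ crosses the hyperplane $\{x(g)=0\}$ transversally at a generic point. Let $w_g^n$ be the order vector of $x_n$, so that $w_g^0=e_g$. Put
$$W_g=\sum_n w_g^nz^n,\qquad \mu_g=\sum_n(\max w_g^n)z^n.$$

The following lemma is a form of Halburd's counting method [H]; see [Ta] for a general higher-dimensional formulation.

**Lemma 3.** *There are unique power series $b_g$ with $\sum_{g\in X}b_gW_g=1_G$. Each $Db_g$ has nonnegative coefficients, and*
$$1/D=1+z-z\sum_g b_g\mu_g.$$

*Proof.* The matrix $(W_g(h))$ is the identity modulo $z$, which gives existence and uniqueness.

Represent $f^n$ by a vector $p_n$ of polynomials without common factor. Let $\ell_n$ be the least common multiple of its entries. The entries of $\ell_nJp_n$ have no common factor, so we may take $p_{n+1}=F(\ell_nJp_n)$. Summing over irreducible hypersurfaces $Z$, we get for every $h$
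$$d_n=\sum_Z\deg Z\cdot\operatorname{ord}_Zp_n(h),\qquad d_n+d_{n+1}=\sum_Z\deg Z\cdot\max_{h'}\operatorname{ord}_Zp_n(h').$$

For a hypersurface $Z$ that contributes, let $m$ be the first time an entry of $p_m$ vanishes on $Z$. The map $f$ is an open immersion where all coordinates are nonzero. Hence $f^m$ is a local isomorphism at the generic point of $Z$, and maps it to the generic point of one hyperplane $\{x(g)=0\}$. It follows that $\operatorname{ord}_Zp_{m+j}=w_g^j$ for all $j\ge0$.

Let $N_g$ be the sum of $(\deg Z)z^m$ over the hypersurfaces with label $g$. The two identities become
$$D\,1_G=\sum N_gW_g,\qquad D+(D-1)/z=\sum N_g\mu_g.$$
Thus $b_g=N_g/D$, and the lemma follows. ∎

It remains to compute $w_g^n$ for all $g$ and $n$.

## 3. Orbits that avoid the singularities

Put $T=JF$. Let $\mathcal U_n$ be the Zariski open set of $y\in V$ such that $Fy,FTy,\dots,FT^{n-1}y$ have no zero entries. The function $y$ itself may have zeros.

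Call $y$ *regular* if it lies in every $\mathcal U_n$. Equivalently, $I,J,I,J,\dots$ can be applied to $y$ forever. If $Jx_n$ in (1) is proportional to $y+O(t)$ with $y$ regular, then $w_g^j=0$ for all $j>n$.

Call a set $Y\subset V$ *good* if it meets every $\mathcal U_n$. The following facts are immediate.

- If the Zariski closure of $T^j(Y\cap\mathcal U_j)$ is good, then $Y$ is good.
- A generic point of a good linear subspace defined over $\overline{\mathbb Q}$ is regular.
- A tensor product of regular functions is regular on the product group.

**Lemma 4.** *If $q\ge4$, then $1_{G\setminus0}$ is regular.*

*Proof.* The function $s[0]+1_{G\setminus0}$ is invertible unless $s\in\{1,1-q\}$. Up to scalars, $I$ acts by $s\mapsto2-q-s$ and $J$ by $s\mapsto1/s$. For $s\in(-1,0]$ we have $2-q-s<-1$, so $JI$ preserves this interval. ∎

A *crossing* is a continuous path $y_s$, $0\le s\le1$, of real even functions such that:

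- $y_s\ge0$ on $G\setminus0$, and the support of $y_s$ generates $G$;
- $\sum_g y_0(g)<0$;
- $y_1(0)+y_1(g)\ge0$ for some $g\ne0$.

**Lemma 5.** *If $q\ge4$, every crossing is good.*

*Proof.* We find a subpath on which $JI$ is defined and whose image is again a crossing. Since $T^2=q^{-1}JI$, iterating proves the lemma.

The eigenvalues $\lambda_h=\hat y_s(h)$ are real, and $\lambda_0>\lambda_h$ for $h\ne0$. Call $s$ *Lorentzian* if $\lambda_0>0>\lambda_h$ for all $h\ne0$. For such $s$, the inverse $x=y_s^{-1}$ satisfies
$$x(g)-x(0)=\frac1q\sum_{h\ne0}\frac{\operatorname{Re}\omega(g,h)-1}{\lambda_h}>0\qquad(g\ne0).\tag{2}$$
Let $\Omega$ be the open set of Lorentzian $s$ with $x(0)+x(g)>0$ for all $g\ne0$.

We claim that $1\notin\Omega$. Suppose otherwise, and choose $g\neq0$ with $y_1(0)+y_1(g)\ge0$. Choose distinct $g_1,g_2\notin\{0,g\}$, which is possible as $q\geq4$. Put $u=[0]+[g]$ and $v=[g_1]+[g_2]$. The symmetric form with matrix $x=y_1^{-1}$ has signature $(1,q-1)$. For this form, $v$ has positive square. The nonzero vector $y_1u$ is orthogonal to $v$ and has square $2(y_1(0)+y_1(g))\ge0$. This contradicts the signature.

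At $s=0$ we have $\lambda_0<0$. At $s=1$ we have $\lambda_0>0$, because a symmetric generating set has at least two nonzero elements. Let $a$ be the last zero of $\lambda_0$. As $s\downarrow a$, the parameter is Lorentzian and all entries of $x$ tend to $+\infty$. So there is a maximal interval $(a,b)\subset\Omega$, and $b\notin\Omega$. On this interval
$$0<\sum_{g\ne0}\bigl(x(0)+x(g)\bigr)=\frac1{\lambda_0}+\frac{q-2}q\sum_h\frac1{\lambda_h}.$$
Hence no negative eigenvalue tends to 0 as $s\uparrow b$. So $b$ is Lorentzian, and at $s=b$ we have $x(0)+x(g)=0$ for some $g\ne0$.

By (2), $x>0$ on $G\setminus0$ throughout $(a,b]$, and $x(0)<0$ at $b$. Let $c\in(a,b)$ be the last zero of $x(0)$. As $s\downarrow c$, the sum of the entries of $Jx$ tends to $-\infty$. For small $\epsilon>0$, the path $Jx$ on $[c+\epsilon,b]$ is therefore a crossing. ∎

In particular, if $\Gamma\subset G\setminus0$ is a symmetric generating set, then the span of $[0]$ and $1_\Gamma$ is good.

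**Proposition 6.** *Let $q\ge4$, and let $H\subset G$ be a cyclic subgroup of odd order $n$ and index $m\ge3$. Then $\Lambda=\{y\in V:y|_H=0\}$ is good.*

*Proof.* **Case $n=1$ or $m=4$.** Here $G=H\times E$ with $|E|\ge4$. Take the tensor product of a generic even function on $H$ with $1_{E\setminus0}$, and apply Lemma 4.

**Case $n>1$, $m\ge5$.** The space $F\Lambda$ consists of the even functions summing to zero on each coset of $L=H^\perp$. We have $|L|=m$. Since $G/L$ has odd order, no nonzero coset equals its negative.

Choose a symmetric set $R$ consisting of two nonzero classes of $L/\pm$ and two elements of every other coset. Let $\Gamma=G\setminus(R\cup\{0\})$. This set contains more than half of each nonzero coset, so it generates $G$.

Given $c\ne0$, let $x_\epsilon$ equal $\epsilon/c$ at 0 and $\epsilon$ on $\Gamma$. Each coset has two free values on $R$. We can choose them, with finite nonzero limits as $\epsilon\to0$, so that $x_\epsilon\in F\Lambda$. Then $\epsilon Jx_\epsilon\to c[0]+1_\Gamma$. So the closure of $T(\Lambda\cap\mathcal U_1)$ is good.

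**Case $m=3$.** Now $q$ is odd and $n\ge3$. Choose $g\notin H$, taking a generator if $G$ is cyclic and an element of order 3 otherwise. Let $Y$ be the closure of the cone $T^2(\Lambda\cap\mathcal U_2)$.

For any function $\phi$ on $H$, put $R=[g/2]\phi$ and $\check R(h)=R(-h)$. The even function $x=R^2-R\check R+\check R^2$ satisfies
$$x(R+\check R)=R^3+\check R^3.$$
The right side is supported on $H$. It is invertible for $\phi=[0]$, hence for a dense set of $\phi$, and for these $x^{-1}\in\Lambda$. By continuity, $Jx\in Y$ whenever $x$ has no zero entries.

Define $\phi$ through its Fourier transform on $H$. Give this the value $\sqrt\alpha$ at the trivial character and the values $i\exp(\pm i\vartheta/2)$ on each pair of conjugate nontrivial characters. For real $\alpha,\vartheta$, the function $x$ is real, and
$$n\,x(0)=n-1-\alpha,\qquad n\,x(g)=\alpha-(n-1)\cos\vartheta .$$
At $(\alpha,\vartheta)=(n-1,0)$, it vanishes at $0,\pm g$, equals $-1$ on $H\setminus0$, and equals 1 elsewhere. Nearby we can prescribe, continuously, any small values $x(0)=u$ and $x(g)=\epsilon$ with $u+\epsilon\ge0$.

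If $G$ is cyclic, take $u=-\epsilon/c$ with $1\le c\le3$ and let $\epsilon\downarrow0$. Then $\epsilon Jx\to-c[0]+e_g$. These limits form a crossing in $Y$.

Otherwise $G=H\times\langle g\rangle$. Take $1/u=-c-2/\epsilon$ with $0\le c\le n-\frac32$. Uniformly in $c$, as $\epsilon\downarrow0$,
$$FJx(h)=\begin{cases}n-1-c+o(1),&h=0,\\-1-c+o(1),&h\in\langle g\rangle^\perp\setminus0,\\-3/\epsilon+O(1),&h\notin\langle g\rangle^\perp.\end{cases}$$
So $y=T(-Jx)$ is positive on $G\setminus0$. At $c=n-\frac32$, its sum is $-2+\frac{n-1}{n-1/2}+o(1)<0$. At $c=0$, we have $y(0)+y(h)=1-\frac1{n-1}+o(1)>0$ for $h\in\langle g\rangle^\perp\setminus0$. For small fixed $\epsilon$ this is a crossing in $T(Y\cap\mathcal U_1)$. ∎

## 4. Elements of order not divisible by 4

From now on $q\geq4$. Let $g\in X_0\cup X_1$, so that $H=\langle2g\rangle$ has odd order $m$.

Translation by an element of $G[2]$ commutes with $I$ and $J$, and multiplies Fourier coefficients by signs. We may therefore compute with $g$ of odd order, so that $C_g=H$, and translate the result back.

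Write $e=e_g$ and $v=e^{-1}$. If $m=1$, then $v=[0]$. Otherwise
$$v=\frac12\sum_{j=0}^{m-1}(-1)^j[(2j+1)g].$$
In both cases the support of $v$ is exactly $H$. By (1), $w_g^1=0$ and
$$x_2\propto v-t\eta+O(t^2),\qquad \eta=v^2\xi\ \text{ generic in }V .$$

**Index at least 3.** Here $w_g^2=1_G-1_H$, and the leading term of $Jx_2$ is generic in $\Lambda$. By Proposition 6 it is regular. Hence
$$W_g=e_g+z^2(1_G-1_{C_g}),\qquad\mu_g=1+z^2.\tag{3}$$

**Index 1.** All entries of $v$ are $\pm\frac12$. So $Jx_2\propto v+t\eta+O(t^2)$ and $x_4\propto e-t\xi+O(t^2)$. The leading term of $Jx_4$ is generic in $\{y(g)=0\}$. Since $q\ge5$, this space contains $[0]$ and $e_{2g}$, so it is good. Hence
$$W_g=e_g+z^4(1_G-e_g),\qquad\mu_g=1+z^4.\tag{4}$$

**Index 2.** This is the "wringer" of [BK]. Write $G=H\times\{0,\tau\}$. For $a,b$ supported on $H$, with $a$ invertible,
$$I(a+t[\tau]b)=a^{-1}-t[\tau]a^{-2}b+O(t^2).$$
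Applying $J$ exchanges the roles of the two cosets. The leading coefficients, each taken up to a scalar, are transformed by
$$\Phi(a,b)=\bigl(J(a^{-2}b),\,J(a^{-1})\bigr).$$
We say that $\Phi$ is *defined* at $(a,b)$ if $a$ is invertible and $a^{-1}$, $a^{-2}b$ have no zeros on $H$. Lemma 7 below shows that $w_g^n=0$ for odd $n$, and that $w_g^{2j}=1_{C_g+j\tau}$ for $j\geq1$. Thus
$$W_g=e_g+\sum_{j\ge1}z^{2j}1_{C_g+j\tau},\qquad\mu_g=\frac1{1-z^2}.\tag{5}$$

**Lemma 7.** *For generic $b$, the $\Phi$-orbit of $(e,b)$ is defined forever.*

*Proof.* It suffices to find one such $b$. We use two lines that also appear in [BK, §5]:
$$u_\alpha=e+\frac{2(\alpha-1)}m1_H,\qquad v_\alpha=v+\frac{\alpha-1}{2m}1_H .$$
They are obtained from $e$ and $v$ by multiplying the trivial Fourier coefficient on $H$ by $\alpha$. So $u_\alpha^{-1}=v_{1/\alpha}$ and $u_\alpha^{-2}u_\beta=v_{\beta/\alpha^2}$, and likewise with $u,v$ exchanged. With $c=2-m/2$,
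$$Jv_\alpha\propto v_{2-\alpha}\quad(\alpha\ne1\pm m),\qquad Ju_\alpha\propto u_{c-\alpha}\quad(\alpha\ne1,\ c-1).$$
The orbit of $(u_1,u_{\beta_0})$ therefore has parameters
$$(\alpha_{j+1},\beta_{j+1})=(c_j-\beta_j/\alpha_j^2,\ c_j-1/\alpha_j),$$
where $c_j=2$ for even $j$ and $c_j=c$ for odd $j$. We need $\alpha_j\ne0$. We also need $\alpha_j,\beta_j$ to avoid $1\pm m$ for odd $j$, and to avoid $1$ and $c-1$ for even $j\ge2$.

Put $\beta_0=2-1/s$. It suffices to show that none of these conditions fails identically in $s$. We have $(\alpha_1,\beta_1)=(1/s,1)$ and $(\alpha_2,\beta_2)=(c-s^2,c-s)$.

Suppose $m\ge5$, so $c\le-\frac12$. At $s=0$, induction gives $\alpha_j=\beta_j$ for $j\ge2$. This value lies in $(c-\frac12,c]$ for even $j$ and in $(2,4]$ for odd $j$. All the conditions hold.

Suppose $m=3$. Start at an odd index from $(1/s,\beta+O(s))$, where $s$ is a local parameter and $0<\beta\le1$. The next three pairs are
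$$\bigl(\tfrac12-\beta s^2+O(s^3),\ \tfrac12-s\bigr),\quad\bigl(4s+O(s^2),\ -4\beta s^2+O(s^3)\bigr),\quad\bigl(\tfrac12+\tfrac\beta4+O(s),\ -\tfrac1{4s}+O(1)\bigr).$$
None violates a condition identically. The fourth pair has the initial form, with a new local parameter and with $\beta$ replaced by $2\beta/(2+\beta)\in(0,1]$. Induction finishes the proof. ∎

## 5. Elements of order divisible by 4

Let $g$ have order $4k$, and omit the subscript $g$ from $A,B,C,e$. Write $G[2]=\langle2kg\rangle\times E$, so $|E|=2^{r-1}$. Then $B$ is the disjoint union of the translates of $C$ by $E$. It is a coset of the subgroup $B+B$. Moreover, $h\in B$ exactly when $2h$ is an odd multiple of $2g$.

Let $V_B,V_C$ be the spaces of even functions supported on $B,C$. Put
$$\pi=\frac1{2k}\sum_{j=0}^{2k-1}(-1)^j[2jg],\qquad\text{so that }\hat\pi=1_A.$$
Let $x^\#$ be obtained from $x$ by inverting its nonzero Fourier coefficients. We need three facts.

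**(i)** The space $\pi V$ consists of the even functions with $x(h+2g)=-x(h)$. They vanish on $B$. A generic one has no other zeros, since for $h\notin B$ the function $\pi([h]+[-h])$ has value $\pi(0)+\pi(2h)>0$ at $h$. So $\#$ and $J$, the latter taken off $B$, are birational involutions of $\pi V$.

**(ii)** If $a\in V_B$, then $\hat a=0$ on $A$, because $\omega=\pm i$ on $B\times A$. Call $a$ *admissible* if $\hat a$ has no other zeros. In that case $a^\#=(a+\pi)^{-1}-\pi$. By interpolation, $a^\#$ is an odd polynomial in $a$. So $\#$ preserves both $V_B$ and $V_C$. On these spaces $J$ is taken on $B$ and $C$ respectively.

**(iii)** The function $e$ is admissible, and
$$e^\#\bigl((2j+1)g\bigr)=(-1)^j\,\frac{2k-2j-1}{4k}\qquad(0\le j<2k).\tag{6}$$
Indeed, the right side defines an element of $V_C$ whose product with $e$ is $[0]-\pi$. In particular, $e^\#$ has no zeros on $C$.

Say that $y$ has *standard form* if
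$$y=t^{-m}a+\eta,\qquad m\ge1,\quad a\in V_B[[t]],\quad\eta\in V[[t]],\quad\eta|_B=0,$$
and $\pi\eta|_{t=0}$ is generic in $\pi V$. By (1), $Jx_0$ has standard form with $m=1$ and $a=e+t\,\xi|_B$.

**Lemma 8.** *Suppose $y$ has standard form and $a|_{t=0}$ is admissible. Then $Fy$ has order vector $m1_A$. The entries of $Iy$ off $B$ have order 0, and*
$$(Iy)|_B=t^m\bigl(a^\#+O(t^2)\bigr).$$
*If no entry of $Iy$ is identically zero, then $JIy$ again has standard form.*

*Proof.* Write $\eta=b+\epsilon$ with $b=\pi\eta$. Then $\hat y=\hat b$ on $A$, and $\hat y=t^{-m}\hat a+\hat\epsilon$ off $A$. This gives the first claim, and also
$$Iy=b^\#+t^ma^\#-t^{2m}(a^\#)^2\epsilon+O(t^{3m}).$$
By (i), $b^\#$ and $\epsilon$ vanish on $B$. So does $(a^\#)^2\epsilon$, because $(a^\#)^2$ is supported on $B+B$. Off $B$ we have $Iy=b^\#+O(t)$, and (i) gives the remaining claims. ∎

The nonvanishing hypothesis holds along the generic arc (1), since $f$ is birational.

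We next control the leading terms on $C$. Reduction modulo a prime between $k$ and $2k$ is an idea from [BK, Lemma 6.10].

**Lemma 9.**

*(a) Let $a_0=e$ and $a_{j+1}=J(a_j^\#)$ in $V_C$. As long as this orbit is defined, $a_j$ is admissible. The zero set of $a_j^\#$ in $C$ is either empty or $\{\pm h\}$ for a generator $h$ of $\langle g\rangle$.*

*(b) For generic $b\in V_C$, the orbit of $(e,b)$ under*
$$\Phi^\#(a,b)=\bigl(J((a^\#)^2b),\,J(a^\#)\bigr)$$
*is defined forever. That is, $a$ is always admissible and the arguments of $J$ have no zeros on $C$.*

*Proof.* For $k=1$, the space $V_C$ is a line and both claims are clear. For $k\ge2$, Bertrand's postulate gives a prime $\ell$ with $k<\ell<2k$. Both $\ell$ and $u=2k-\ell$ are prime to $4k$. By (6), $e^\#(\pm ug)$ has $\ell$-adic valuation 1, and the other values on $C$ are $\ell$-adic units.

On the affine chart $\{a\in V_C:a(g)=1\}$, take the other $k-1$ values of $a$ as coordinates $\mathbf s$. Thus $e$ is the origin. Let $\mathfrak m=(\ell,\mathbf s)\subset\mathbb Z_\ell[[\mathbf s]]$. The entries of $a^\#=(a+\pi)^{-1}-\pi$ lie in this ring and agree with those of $e^\#$ modulo $\mathfrak m$. Put $\lambda=a^\#(ug)\in\mathfrak m$.

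The relabelling $a\mapsto a(u\,\cdot)$ commutes with all our operations. Composing it with $a\mapsto J(a^\#)$ gives a map
$$\psi(\mathbf s)=\lambda(\mathbf s)\,\zeta(\mathbf s),$$
where $\zeta$ is a vector of units. This map preserves $\Delta=(\ell\mathbb Z_\ell)^{k-1}$. Every point of $\Delta$ is admissible, and there only the entries of $a^\#$ at $\pm ug$ can vanish. This proves (a).

In the same way, the relabelled $\Phi^\#$ extends to a power series map of $\Delta\times\Delta$ to itself. The only entries that can vanish are $\lambda(a)$ and $\lambda'(a,b)=((a^\#)^2b)(ug)$. Let $(a_j,b_j)$ be the extended orbit of $(e,b)$. It suffices to show that $\lambda(a_j)$ and $\lambda'(a_j,b_j)$ are nonzero power series in $b$. Any finite number of steps is then defined for some $b\in\Delta$, and hence for generic $b$.

Near the diagonal, $(a^\#)^2b$ agrees with $(2a-b)^\#$ to first order. So the map restricts to $\psi$ on the diagonal, where its differential is
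$$(\dot a,\dot b)\mapsto\bigl(d\psi(2\dot a-\dot b),\ d\psi(\dot a)\bigr).$$
Differentiating the orbit at $b=e$ gives $\dot a_j=-j\,d\psi^j(\dot b)$ and $\dot b_j=-(j-1)\,d\psi^j(\dot b)$.

Put $\lambda_j=\lambda\circ\psi^j$. At $b=e$, our two series both have value $\lambda_j(0)$. Their differentials are $-j\,d\lambda_j$ and $-(j+1)\,d\lambda_j$. For $j=0$ the value is nonzero. With $c=d\lambda|_0(\zeta(0))\in\mathbb Z_\ell$, we have
$$\lambda_{j+1}\equiv\lambda(0)+c\lambda_j\pmod{\mathfrak m^2}.$$
If $\ell\mid c$, then $\lambda_j(0)\equiv\lambda(0)\not\equiv0\pmod{\ell^2}$. If $\ell\nmid c$, then $d\lambda_j\equiv c^j\,d\lambda\not\equiv0\pmod\ell$ at the origin. In both cases the series are nonzero. ∎

We now apply Lemma 8 repeatedly. Below, $j$ ranges over the positive integers.

**Case $r\ge3$.** Initially $a^\#=e^\#-t(e^\#)^2\,\xi|_B+O(t^2)$. The coefficient of $t$ is generic in $V_B$, since multiplication by $(e^\#)^2$ is invertible there. Thus $w_g^2=2\cdot1_B-1_C$.

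The next standard form has $m=2$. Its leading term is generic among the even functions supported on $B\setminus C$. This space contains $a'\,1_{E\setminus0}$ with $a'$ generic in $V_C$. On such a product, $\#$ and $J$ act factor by factor, with $\#$ acting as inversion on the second factor. Since $|E|\ge4$, Lemma 4 shows that its orbit under $a\mapsto J(a^\#)$ is defined and admissible forever. The same therefore holds for our generic leading term. Hence
$$w_g^1=1_A,\quad w_g^2=2\cdot1_B-1_C,\quad w_g^{2j+1}=2\cdot1_A,\quad w_g^{2j+2}=2\cdot1_B.\tag{7}$$

**Case $r=2$.** Let $E=\{0,\tau\}$, and write $a=a'+t[\tau]b'$ with $a',b'\in V_C[[t]]$. Then
$$a^\#=a'^\#-t[\tau](a'^\#)^2b'+O(t^2).$$
Each application of $JI$ therefore raises $m$ by one and exchanges the roles of $C$ and $C+\tau$. Up to signs, it acts on the leading coefficients by $\Phi^\#$. The initial pair is $(e,b)$ with $b$ generic. Lemma 9(b) gives
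$$w_g^{2j-1}=j\,1_A,\qquad w_g^{2j}=j\,1_B+1_{C+j\tau}.\tag{8}$$

**Case $r=1$.** Here $B=C$. If no zero occurs in Lemma 9(a), then
$$w_g^{2j-1}=1_A,\qquad w_g^{2j}=1_B.\tag{9}$$

Suppose a zero occurs at time $2j$, at $\pm h$. The order of $x_{2j}(h)$ then exceeds the current exponent $m$ by some $\gamma\ge1$. The next standard form has exponent $m+\gamma$ and leading term proportional to $e_h$. Since $A_h=A$ and $C_h=C$, the analysis restarts with $h$.

Write $(\widetilde W_g,\widetilde\mu_g)$ for the series defined by (9) and $w_g^0=e_g$. Each such event adds $\gamma z^{2j}(\widetilde W_h,\widetilde\mu_h)$ to them. So the true rows $(W_g,\mu_g)$ are obtained from these model rows by multiplying by a matrix of power series. This matrix has nonnegative coefficients and is the identity modulo $z$. Absorbing it into $(b_g)$ shows that all of Lemma 3 holds for the model rows too. We may therefore always use (9).

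## 6. Proofs of the main results

### Proof of Theorem 1

The system $\sum b_gW_g=1_G$ given by (3)–(5) and (7)–(9) is invariant under translation by $G[2]$. By uniqueness, so is its solution. We may therefore replace $1_{C_g}$ and its translates by their average under $G[2]$. In (5) this average is $\frac12 1_G$. In (7) and (8) it is $2^{1-r}1_{B_g}$.

The rows become $W_g=W'_g+c_g1_G$, as follows.

| class | $W'_g$ | $c_g$ | $\mu_g-c_g$ |
|---|---|---|---|
| $X_0$, $q$ odd | $(1-z^4)e_g$ | $z^4$ | $1$ |
| $X_0$, $q$ even | $e_g$ | $z^2/(2-2z^2)$ | $1+c_g$ |
| $X_1$ | $e_g-z^21_{C_g}$ | $z^2$ | $1$ |
| $X_2$ | $e_g+z\theta1_{A_g}+z^2\theta'1_{B_g}$ | $0$ | $(1+z)\theta$ |

For $g\in X_i$, the function $W'_g$ is supported on $X_i$. Indeed, $h\in C_g$ implies $\langle2h\rangle\subset\langle2g\rangle$, and for $g\in X_2$ all elements of $A_g\cup B_g$ have order divisible by 4.

So the system $\sum\beta_gW'_g=1_G$ is block diagonal. By the definitions of $P,Q,S$, its solution satisfies
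$$\sum\beta_gc_g=z^2P+S,\qquad\sum\beta_g(\mu_g-c_g)=\kappa+S+P+Q.$$
With $N=1+z^2P+S$, it follows that $b_g=\beta_g/N$ and
$$\sum b_g\mu_g=1+\frac{\kappa-1+P+Q+S}N.$$
Lemma 3 now gives the formula.

The limit $\lim d_n^{1/n}$ exists by submultiplicativity and equals $\sqrt{\delta(G)}$. Since $D$ is rational with positive coefficients, its radius of convergence is its smallest positive pole. This proves the last assertion. ∎

### Proof of Corollary 2

If $q\le3$, then $\dim\mathbb P(V)\le1$ and $\delta=1$. For $\mathbb Z_4$, $\mathbb Z_2^2$ and $\mathbb Z_5$, Theorem 1 gives respectively
$$D=\frac{1+z^2}{(1-z)^2},\qquad\frac{1+3z^2}{(1-z)^3},\qquad\frac{1+z^2+2z^4}{(1-z)^2(1-z^3)}.$$
So $\delta=1$ in these cases too.

Conversely, suppose $q\ge4$ and $\delta=1$. Then $D$ converges on $[0,1)$. The series $Db_g$ have nonnegative coefficients bounded by those of $D$, so $b_g\ge0$ on this interval. Let $z_1\le1$ be the radius of convergence of $P$. On $[0,z_1)$ we have $\beta_g=Nb_g\ge0$, hence $Q=\sum_{g\in X_2}\beta_g\mu_g\ge0$, and
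$$0<N/D=1+z-\kappa z+(1-z)S-z(1-z)P-zQ.\tag{10}$$

Suppose some $g\in X_1$ has $2g\ne0$. Then $C_g$ contains an element $\tau\in G[2]$, and $(\mathsf C^j)_{g\tau}\ge j$. So $(1-z)P\to\infty$ as $z\uparrow z_1$, contradicting (10). Hence $X_1=G[2]$ and $P=2^r/(1-z^2)$. Letting $z\uparrow1$ in (10) gives
$$\tfrac34\kappa+2^{r-1}+Q(1^-)\le2.\tag{11}$$

If $X_2=\emptyset$, then $q=2^rn$ with $n$ odd, and $\kappa=2^{r-1}(n-1)$. Inequality (11) forces $q\le5$.

If $X_2\ne\emptyset$, then $X_0=\emptyset$, so $G$ is a 2-group. For any $h\in X_2$,
$$Q\ge\sum_{g\in X_2}\beta_gW_g(h)=1.$$
Thus (11) gives $r=1$, and $G$ is cyclic. Suppose $q\ge8$, and take $h$ of order 4. Then $h\in B_g$ only for $g=\pm h$, and $h\notin A_h$. So $W_g(h)\le\theta=\mu_g/(1+z)$ for all $g\in X_2$. This gives $Q\ge1+z$, contradicting (11). Hence $q=4$. ∎
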